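\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\WOT}[1]{\overline{#1}^{\mathrm{WOT}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{A short proof of Farah's bicommutant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah showed that a separable subalgebra of an ultraproduct of primitive
\cstar-algebras, containing the unit if there is one, is its own relative
bicommutant. We give a short and elementary proof.
\end{abstract}
\maketitle

Von Neumann's bicommutant theorem recovers the weak closure of a unital
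\cstar-algebra of operators from its commutant. In the Calkin algebra no
closure is needed: by a theorem of Voiculescu (\cite[Corollary~1.9]{Voi}),
separable unital subalgebras coincide with their relative bicommutants.
Farah found the same phenomenon in
ultraproducts\footnote{We fix a nonprincipal ultrafilter $\cU$ on
$\bbN=\{1,2,\dots\}$. All subalgebras are \cstar-subalgebras.}
of \emph{primitive} \cstar-algebras, that is, of algebras admitting a faithful
irreducible representation. This note gives a simpler proof of his result
(\cite[Theorem~1]{Fa}).

\begin{theorem}[Farah]\label{T1}
For $j\in\bbN$ let $B_j$ be a \cstar-algebra acting faithfully and irreducibly
on $H_j$, and let $B=\prod_{\cU}B_j$ act on $H=\prod_{\cU}H_j$.
Let $A$ be a separable subalgebra of $B$ that contains the unit of $B$ if $B$
has one. Then
\[
A=(A'\cap B)'\cap B=\WOT{A}\cap B.
\]
\end{theorem}

Intersecting the first equality with $A'$ identifies the center of the relative
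commutant (\cite[Corollary~2]{Fa}).

\begin{corollary}[Farah--Tikuisis]
For $A$ and $B$ as in Theorem~\ref{T1}, the algebras $A'\cap B$ and $A$ have the
same center. \qed
\end{corollary}

An earlier result of this kind is Hadwin's asymptotic double commutant theorem
for $\cB(H)$ (\cite{Had78}), which rests on Voiculescu's work. Versions for
commutative subalgebras of centrally prime algebras and for AF subalgebras of
primitive algebras appear in \cite{Had11} and \cite{HS}. The corresponding
question of Pedersen about coronas is discussed in \S\ref{S.Rem}.

Our proof rests on two observations. The first is that every state of a
separable subalgebra of $B$ is normal on $H$, so that $A''\cap B=A$
(\S\ref{S.Normal}). This removes the longest part of the original proof, the
case analysis of compact operators in \cite[Lemma~4.1]{Fa}. The second is that
high roots of suitably weighted averages of unitary conjugates almost commute
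with the unitaries involved (\S\ref{S.Roots}). This gives a formula for enough
almost commuting elements to force $(A'\cap B)'\subseteq A''$. It replaces the
model theory of representations, the second dual and Day's convexity argument
of \cite[\S 1 and \S 3]{Fa}. Neither Voiculescu's nor Hadwin's theorem is used.

\subsection*{Acknowledgments}
Two ideas are taken from Farah's paper: passing through $A''$
(\cite[Lemma~3.2]{Fa}), and combining Glimm's lemma with saturation
(\cite[Lemma~2.3]{Fa}). Separating an element from $A$ by a functional goes back,
in this context, to Arveson (\cite[p.~344]{Arv}). Lemma~\ref{L.Roots} is a
relative of the existence of quasicentral approximate units (\cite{Arv},
\cite{AP}; compare also \cite[\S 3]{HS} and \cite[Lemma~3.6]{CSSWW}).
Its statement can also be obtained by the usual convexity method, and what we
contribute is the direct proof.

\section{Ultraproducts of representations}\label{S.Ultra}

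We shall use the following three textbook theorems.
\begin{enumerate}
\item[(i)] (von Neumann; \cite[Corollary~2.4.15]{BR}.) A nondegenerate
\cstar-algebra $D$ of operators is dense in $D''$ in the strong and in the
$\sigma$-weak topology.
\item[(ii)] (Kaplansky; \cite[Theorem~2.3.3]{Ped}.) For such $D$, every
contraction in $D''$ is a strong limit of contractions in $D$, and likewise for
positive contractions.
\item[(iii)] (L\"owner--Heinz; \cite[Proposition~1.3.8]{Ped}.) If
$0\leq x\leq y$ and $0<t\leq 1$, then $x^t\leq y^t$.
\end{enumerate}

Let $A$, $B$ and $H$ be as in Theorem~\ref{T1}. The algebra
$\prod_{\cU}\cB(H_j)$ acts isometrically on $H$ by
$(c_j)(\xi_j)=(c_j\xi_j)$. It contains $B$ and the identity operator $1$.
Commutants are taken in $\cB(H)$.

The algebra $B$ is irreducible, and hence $B''=\cB(H)$. Indeed, let $\xi$ and
$\eta$ be unit vectors in $H$, represented by unit vectors $\xi_j$ and $\eta_j$.
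By (ii) there are contractions $b_j\in B_j$ with $\|b_j\xi_j-\eta_j\|<1/j$, and
$(b_j)$ sends $\xi$ to $\eta$.

Put $\tilde A=A+\bbC 1$. Then
\begin{equation}\label{Eq.Unit}
\tilde A\cap B=A,
\end{equation}
because either $1\in B$, in which case $1\in A$ by assumption, or else
$a+\lambda 1\in B$ with $a\in A$ forces $\lambda=0$.

The only form of saturation we need is Kirchberg's $\e$-test
(\cite[Lemma~A.1]{Kir}).

\begin{lemma}\label{L.Test}
Let $X_j$ be sets and $f_{k,j}\colon X_j\to[0,\infty)$ functions, for
$j,k\in\bbN$. For $x\in\prod_j X_j$ put $f_k(x)=\lim_{j\to\cU}f_{k,j}(x_j)$.
If for each $n$ some $x^{(n)}$ satisfies $\max_{k\leq n}f_k(x^{(n)})<1/n$, then
some $x$ satisfies $f_k(x)=0$ for all $k$.
\end{lemma}

\begin{proof}
The set $S_n=\{j\geq n:\max_{k\leq n}f_{k,j}(x^{(n)}_j)<1/n\}$ belongs to $\cU$.
Let $x_j=x_j^{(n)}$ for the largest $n$ such that $j\in S_n$ (take $n=1$ if there
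is none). Then $f_{k,j}(x_j)<1/n$ whenever $k\leq n$ and $j\in S_n$.
\end{proof}

\section{Saturation and normal states}\label{S.Normal}

For $\xi\in H$ let $\omega_\xi$ be the functional $c\mapsto(c\xi|\xi)$ on $\cB(H)$.
The first lemma of this section is a classical result of Glimm (see
\cite[Lemma~11.2.1]{Dix}). We recall a proof, valid for any Hilbert space.

\begin{lemma}\label{L.Glimm}
A state $\psi$ of $\cB(H)$ that vanishes on the compact operators $\cK(H)$ is a
weak$^*$ limit of vector states.
\end{lemma}

\begin{proof}
For a finite-dimensional subspace $L$ let $V_L$ be the weak$^*$ closure of
$\{\omega_\xi:\xi\perp L,\ \|\xi\|=1\}$. The compact set $V=\bigcap_L V_L$ is
convex. To see this, fix $\omega,\omega'\in V$, $s\in[0,1]$, a finite-dimensional
$L$, and a finite set $S=S^*$ of operators containing $1$. Choose a unit vector
$\xi\perp L$ with $\omega_\xi$ close to $\omega$ on $S$, and then a unit vector
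$\eta\perp L\cup S\xi$ with $\omega_\eta$ close to $\omega'$ on $S$. Then
$\sqrt s\,\xi+\sqrt{1-s}\,\eta$ is a unit vector orthogonal to $L$ whose state
agrees with $s\omega_\xi+(1-s)\omega_\eta$ on $S$.

Let $c$ be self-adjoint. If $q$ is the projection onto $L^\perp$ and
$r=\max_{\omega\in V_L}\omega(c)$, then $qcq\leq rq$, so
$\psi(c)=\psi(qcq)\leq r$. As the compact sets $V_L$ are directed downwards, some
$\omega\in V$ has $\omega(c)\geq\psi(c)$. Thus no $c$ separates $\psi$ from $V$,
and $\psi\in V$ by the Hahn--Banach theorem.
\end{proof}

\begin{lemma}\label{L.Normal}
Every bounded linear functional $\varphi$ on a separable subalgebra $C$ of
$\prod_{\cU}\cB(H_j)$ extends to a $\sigma$-weakly continuous functional
on $\cB(H)$.
\end{lemma}

\begin{proof}
By linearity we may assume that $\varphi$ is a state, and we extend it to a state
of $\cB(H)$. On $\cK(H)$ it is given by a positive trace class operator, so it
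agrees there with a functional $\nu=\sum_{k\geq 1}\omega_{\xi_k}$, where
$\sum_k\|\xi_k\|^2<\infty$. For positive $c\in\cB(H)$, with $q$ ranging over the
projections of finite rank,
\[
\nu(c)=\sup_q\nu(c^{1/2}qc^{1/2})=\sup_q\varphi(c^{1/2}qc^{1/2})\leq\varphi(c).
\]
Hence $\psi=\varphi-\nu$ is positive, has norm at most $1$, and vanishes on
$\cK(H)$. By Lemma~\ref{L.Glimm} and rescaling, $\psi$ is a weak$^*$ limit of
functionals $\omega_\xi$ with $\|\xi\|\leq 1$.

Let $(c_k)$ be a dense sequence in $C$. Apply Lemma~\ref{L.Test}, with $X_j$ the
unit ball of $H_j$, to the functions $f_k(\xi)=|(c_k\xi|\xi)-\psi(c_k)|$. It gives
$\xi_0\in H$ such that $\psi=\omega_{\xi_0}$ on $C$. So $\nu+\omega_{\xi_0}$ is the
desired extension.
\end{proof}

\section{Averages and roots}\label{S.Roots}

By Kaplansky's theorem, a projection in $A'$ is a strong limit of positive
contractions in $B$. Averaging these and taking a root makes them almost commute
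in norm with prescribed unitaries of $\tilde A$, and it leaves the limit unchanged.

\begin{lemma}\label{L.Roots}
Let $p\in A'$ be a projection, $F$ a finite set of unitaries in $\tilde A$, and
$\e>0$. Then $p$ is a strong limit of positive contractions $d\in B$ such that
$\|[u,d]\|\leq\e$ for all $u\in F$.
\end{lemma}

\begin{proof}
We may assume that $F=F^*$ and $m=|F|\geq 1$. Choose $0<t\leq 1$ with
$(2m)^t\leq 1+\e$, and define unital positive maps on $\cB(H)$ by
\[
\Phi(x)=\frac1m\sum_{u\in F}uxu^*,\qquad
\Psi(x)=\sum_{n=1}^\infty 2^{-n}\Phi^n(x).
\]
Let $x\in B$ be a positive contraction. Then so are $h=\Psi(x)$ and $d=h^t$.
Since $\Phi(h)=2h-\Phi(x)$, for $u\in F$ we have
\[
uhu^*\leq m\Phi(h)\leq 2mh.
\]
By (iii), $udu^*\leq(2m)^td\leq d+\e1$. The same inequality for $u^*$, conjugated
by $u$, reads $d\leq udu^*+\e1$. Therefore $\|[u,d]\|=\|udu^*-d\|\leq\e$.

By (ii) there is a net $(x_\lambda)$ of positive contractions in $B$ converging
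strongly to $p$. On positive contractions both $\Psi$ and $h\mapsto h^t$ are
strongly continuous, being uniform limits of partial sums and of polynomials,
respectively. As $p$ commutes with $F$, it follows that
$\Psi(x_\lambda)^t\to\Psi(p)^t=p^t=p$ strongly.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S.Proof}

Commutants are weakly closed, so
\[
A\subseteq\WOT{A}\cap B\subseteq(A'\cap B)'\cap B.
\]
Let $b\in(A'\cap B)'\cap B$. We have to show that $b\in A$.

We first check that $b\in A''$. Fix a projection $p\in A'$, a vector $\xi\in H$,
and a dense sequence $(u_k)$ in the unitary group of $\tilde A$. By
Lemma~\ref{L.Roots}, any finitely many of the quantities
\[
\|d\xi-p\xi\|,\qquad\|db\xi-pb\xi\|,\qquad\|[u_k,d]\|\quad(k\in\bbN)
\]
can be made simultaneously arbitrarily small by a positive contraction $d\in B$.
Here $p$ enters only through the fixed vectors $p\xi$ and $pb\xi$, which have
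representing sequences like all vectors of $H$. So Lemma~\ref{L.Test} applies,
with $X_j$ the set of positive contractions in $B_j$, and gives $d\in B$ for which
all these quantities vanish. Since unitaries span $\tilde A$, we have
$d\in A'\cap B$. Hence $d$ commutes with $b$, and
\[
bp\xi=bd\xi=db\xi=pb\xi.
\]
Thus $b$ commutes with every projection of the von Neumann algebra $A'$, and
$b\in A''=\tilde A''$.

By (i), $b$ lies in the $\sigma$-weak closure of $\tilde A$.
Lemma~\ref{L.Normal}, applied to $C=\cst(\tilde A,b)$, now shows that every bounded
functional on $C$ that vanishes on $\tilde A$ also vanishes at $b$. By the
Hahn--Banach theorem $b\in\tilde A$, and by \eqref{Eq.Unit} $b\in A$. \qed

\section{Concluding remarks}\label{S.Rem}

The argument for $b\in A''$ did not use that $b$ belongs to $B$. It therefore shows
that $(A'\cap B)'=A''$ in $\cB(H)$.

Pedersen asked whether a separable unital subalgebra of a simple corona
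$M(D)/D$, with $D$ $\sigma$-unital, must equal its relative bicommutant
(\cite[Remark~10.11]{PedCor}). Giordano and Ng settled the case of separable stable
$D$ (\cite{GN}), and coronas of separable simple nuclear algebras are treated
in \cite{KM}. In \cite[\S 5]{Fa} the problem is reduced to a question about second
duals. We point out that a positive answer follows from the statement of
Theorem~\ref{T1}, however it is proved.

We use the countable degree-1 saturation of the corona $Q$ of a $\sigma$-unital
algebra (\cite[Definition~1.1 and Theorem~1.4]{FH}), in the following special case.
Let $c_k\in Q$ and $r_k\geq 0$ for $k\in\bbN$. If every finite set of the equations
$\|[x,c_k]\|=r_k$ has arbitrarily good approximate solutions in the unit ball
of $Q$, then all of the equations have a common exact solution there.

\begin{prop}
Let $Q$ be the corona of a $\sigma$-unital \cstar-algebra, and suppose that $Q$ is
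primitive (for instance, simple). Then every separable unital subalgebra $A$ of $Q$
equals its relative bicommutant in $Q$.
\end{prop}

\begin{proof}
Let $b\in Q\setminus A$ and let $(a_k)$ be a dense sequence in $A$. Applied to the
diagonal copy of $A$ in the ultrapower $Q^{\cU}$, Theorem~\ref{T1} gives contractions
$d_j\in Q$ such that $\lim_{j\to\cU}\|[d_j,a_k]\|=0$ for all $k$ and
$r=\lim_{j\to\cU}\|[d_j,b]\|>0$. Among the $d_j$ there are thus arbitrarily good
approximate solutions of any finitely many of the equations $\|[x,b]\|=r$ and
$\|[x,a_k]\|=0$. An exact solution of all of them in $Q$ commutes with $A$ but not
with $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C.~A. Akemann and G.~K. Pedersen, \emph{Ideal perturbations of elements
in \cstar-algebras}, Math. Scand. \textbf{41} (1977), 117--139.

\bibitem{Arv} W.~Arveson, \emph{Notes on extensions of \cstar-algebras}, Duke Math.
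J. \textbf{44} (1977), 329--355.

\bibitem{BR} O.~Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum
statistical mechanics~1}, 2nd ed., Springer, 1987.

\bibitem{CSSWW} E.~Christensen, A.~Sinclair, R.~Smith, S.~White, and W.~Winter,
\emph{Perturbations of nuclear \cstar-algebras}, Acta Math. \textbf{208} (2012),
93--150; arXiv:0910.4953.

\bibitem{Dix} J.~Dixmier, \emph{\cstar-algebras}, North-Holland, 1977.

\bibitem{Fa} I.~Farah, \emph{A new bicommutant theorem}, Pacific J. Math.
\textbf{288} (2017), 69--85; arXiv:1603.02105.

\bibitem{FH} I.~Farah and B.~Hart, \emph{Countable saturation of corona algebras},
C.~R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 35--56; arXiv:1112.3898.

\bibitem{GN} T.~Giordano and P.~W. Ng, \emph{A relative bicommutant theorem: the
stable case of Pedersen's question}, arXiv:1801.03992.

\bibitem{Had78} D.~Hadwin, \emph{An asymptotic double commutant theorem for
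\cstar-algebras}, Trans. Amer. Math. Soc. \textbf{244} (1978), 273--297.

\bibitem{Had11} D.~Hadwin, \emph{Approximate double commutants in von Neumann
algebras}, arXiv:1108.5021.

\bibitem{HS} D.~Hadwin and J.~Shen, \emph{Approximate double commutants and distance
formulas}, arXiv:1210.5285.

\bibitem{Kir} E.~Kirchberg, \emph{Central sequences in \cstar-algebras and strongly
purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer,
2006, pp.~175--231.

\bibitem{KM} D.~Kucerovsky and M.~Mathieu, \emph{Double relative commutants in
coronas of separable \cstar-algebras}, arXiv:1810.01413.

\bibitem{Ped} G.~K. Pedersen, \emph{\cstar-algebras and their automorphism groups},
Academic Press, 1979.

\bibitem{PedCor} G.~K. Pedersen, \emph{The corona construction}, Operator Theory:
Proceedings of the 1988 GPOTS--Wabash Conference, Pitman Res. Notes Math. Ser.,
vol.~225, Longman, 1990, pp.~49--92.

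\bibitem{Voi} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem},
Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\end{thebibliography}

\end{document}
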